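\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{Factorized Lax Operators and the\\ Multi Component Kaup - Kupershmidt Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The products of independent scalar Lax operators which generate a hierarchy of odd flows are
classified. The number of factors, their orders and the number of fields are arbitrary, and no
symmetry or rationality is assumed. It is shown that either all factors are free or constrained
Kadomtsev - Petviashvili operators, or there are exactly two factors, each a self-adjoint or
skew-adjoint operator of this kind. The Hamiltonian form of these hierarchies is given.
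Third order factors lead to an explicit Kaup - Kupershmidt equation with any number of components.
\end{abstract}

\section*{Introduction.}

A nonlinear evolution equation becomes accessible to the inverse scattering method once it is put in
Lax form. Every monic scalar operator $L$ of order $N\neq0$ suggests a sequence of such equations,
\begin{equation}\label{lax}
\frac{\partial L}{\partial t_n}=\Big[(L^{n/N})_+,L\Big],
\end{equation}
where $+$ denotes the differential part. A general differential operator gives the Gelfand - Dikii
hierarchy, and a general pseudodifferential series gives the Kadomtsev - Petviashvili (KP) hierarchy
\cite{Di}. Further equations are found by expressing the coefficients of $L$ through fewer fields.
The difficulty is to know which substitutions are preserved by (\ref{lax}).

A classical substitution is the factorization of $L$. General factors give the Miura transformation
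and the modified hierarchies \cite{SS,KW}, also for ratios of differential operators \cite{Kr,MR}.
Restricted factors give other systems. Thus $(\partial^2+v)(\partial^2+w)$ is the Lax operator of the
Hirota - Satsuma equation \cite{HS,DF}. Popowicz \cite{Po} considered
\begin{equation}\label{pop}
L=(\partial^3+v\partial+\lambda v_x)(\partial^3+w\partial+\lambda w_x),
\end{equation}
reported that a hierarchy arises only for $\lambda=\frac12$, and obtained a two component
Kaup - Kupershmidt equation as its fifth flow. Adding $h\partial^{-1}h$ and $g\partial^{-1}g$ to the
two factors he obtained a four component equation.

Both operators belong to the series of products of two self-adjoint or skew-adjoint operators which
Drinfeld and Sokolov attached to the classical affine Lie algebras \cite{DS}, see also \cite{GKS}.
Single operators with several nonlocal terms appear in the constrained KP and CKP hierarchies
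\cite{OS,Lo,LTW}. De Sole, Kac and Valeri gave sufficient conditions for a product of two generalized
Adler type operators to generate a hierarchy \cite{DKV1}, and developed a general theory of scalar Lax
operators \cite{DKV2}. Recently Mikhailov, Novikov and Wang classified the homogeneous two component
hierarchies which begin at order three or five \cite{MNW}.

In this paper we determine all products of independent factors which generate the odd flows. That the
products on our list work follows from the standard argument, and is known in the cases just mentioned.
The new result is that the list is complete. The adjoint symmetry, the rational form of the factors
and the number two, which are assumed in the constructions above, are forced by the Lax equations.

We work over $\CC$. A \emph{function} is a rational function of some fields and their
$x$-derivatives, and a prime denotes the $x$-derivative. The successive derivatives of a nonconstant
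function have growing order. Hence a function which satisfies a nontrivial algebraic differential
equation with constant coefficients is constant, a fact that we use repeatedly. A \emph{factor} is a
series
\begin{equation}
\Lambda=\partial^{\alpha}+a_1\partial^{\alpha-1}+a_2\partial^{\alpha-2}+\dots,\qquad \alpha\in\CC,
\end{equation}
whose coefficients are functions, not all constant. For the calculus of such series, including complex
powers, see \cite{KZ}. Let $\OO$ be the differential algebra generated by the $a_j$. Two factors of the
same order are \emph{equivalent} if their coefficients satisfy the same differential polynomial
relations, so that they differ only in the choice of fields.

A series $\Xi=\sum_{j\geq1}\xi_j\partial^{\alpha-j}$, with coefficients in an extension of $\OO$, is
\emph{tangent} to $\Lambda$ if the $\xi_j$ satisfy the linearizations of all these relations.
Equivalently, $\Xi=\delta\Lambda$ for a derivation $\delta$ defined on $\OO$ and commuting with
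$\partial$. Every evolution of the fields gives a tangent series.

Let $L=L_1\cdots L_k$, $k\geq2$, where the factors depend on disjoint sets of fields, $L_i$ has order
$\alpha_i$ and coefficients $a_{i,j}$, and $N=\sum\alpha_i\neq0$. As in \cite{SS,KW,DS}, the equation
(\ref{lax}) is written for the factors as
\begin{equation}\label{flow}
\frac{\partial L_i}{\partial t_n}=A_{i,n}L_i-L_iA_{i+1,n},\qquad
A_{i,n}=\Big((L_iL_{i+1}\cdots L_{i-1})^{n/N}\Big)_+ ,
\end{equation}
with indices modulo $k$. We say that the product \emph{admits} $t_n$ if for every $i$ the right hand
side is tangent to $L_i$. For homogeneous polynomial differential operators such as (\ref{pop}) we show
after the proof that (\ref{flow}) follows from (\ref{lax}).

Put $(-1)^\beta=\exp(\pi\sqrt{-1}\,\beta)$, define the formal adjoint by
$(\partial^\beta)^*=(-1)^\beta\partial^\beta$, and for a series in the powers $\partial^{\alpha-j}$ put
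$\Xi^\dagger=(-1)^{-\alpha}\Xi^*$. We call $\Xi$ \emph{symmetric} if $\Xi^\dagger=\Xi$. This means
self-adjoint for even $\alpha$ and skew-adjoint for odd $\alpha$.

Our list consists of two types of factors. \emph{Type I} comprises the free series, in which all $a_j$
are independent fields, and the operators
\begin{equation}\label{one}
\Big(P+\sum_{a=1}^r\varphi_a\partial^{-1}\psi_a\Big)^{\pm1},\qquad
P=\partial^m+p_1\partial^{m-1}+\dots+p_m .
\end{equation}
\emph{Type II} comprises the free symmetric series
\begin{equation}\label{free}
\partial^\alpha+\sum_{j\geq1}\big(s_j\partial^{\alpha-2j}+\partial^{\alpha-2j}s_j\big)
\end{equation}
and the operators
\begin{equation}\label{two}
\Big(P+\sum_{a,b=1}^r\varepsilon^{ab}h_a\partial^{-1}h_b\Big)^{\pm1},\qquad
P=\partial^m+\sum_{1\leq j\leq m/2}\big(s_j\partial^{m-2j}+\partial^{m-2j}s_j\big).
\end{equation}
Here $m,r\geq0$, all the letters $p_j,s_j,\varphi_a,\psi_a,h_a$ are independent fields, and constant
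operators are excluded. The matrix $\varepsilon$ is the unit matrix for odd $m$. For even $m$ it is the
standard symplectic matrix, and $r$ is even.

\begin{theorem}
The following conditions on $L=L_1\cdots L_k$ are equivalent.
\begin{itemize}
\item[(a)] The product admits $t_1$, $t_3$ and $t_5$.
\item[(b)] The product admits all odd flows.
\item[(c)] Either every factor is equivalent to one of type I, or $k=2$ and, after a common shift
$\partial\to\partial+c$ with constant $c$, both factors are equivalent to factors of type II.
\end{itemize}
If all $a_{i,1}$ are constant, then $t_3$ alone suffices in (a), and only the second alternative occurs.
\end{theorem}

The shift is the conjugation by $e^{cx}$, which commutes with the flows. In general $t_5$ cannot be
dropped: $L_1=(\partial+f)^2$, $L_2=\partial+v$ admits $t_1$, and its third flow is zero. Products which
admit some higher flow but not $t_3$ are outside the scope of the theorem.

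The idea of the proof is that the fields of the other factors enter the equation for $L_i$ as arbitrary
functions. One flow therefore gives an infinite dimensional algebra of vector fields tangent to $L_i$.
We first describe the factors for which this algebra is as large as possible.

A pair $(A,B)$ of differential operators, with coefficients in any differential field containing $\OO$,
is \emph{admissible} if $A\Lambda-\Lambda B$ has order at most $\alpha-1$. Then $A$ and $B$ have the same
leading term. The factor $\Lambda$ is \emph{complete} if $A\Lambda-\Lambda B$ is tangent for every
admissible pair. It is \emph{$\dagger$-complete} if it is symmetric and this holds for the admissible
pairs with $B=-A^*$. Note that
\begin{equation}\label{dag}
(A\Xi-\Xi B)^\dagger=\Xi^\dagger A^*-B^*\Xi^\dagger .
\end{equation}

\begin{lemma}\label{comp}
A factor is complete if and only if it is equivalent to one of type I. It is $\dagger$-complete if and
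only if it is equivalent to one of type II.
\end{lemma}

\begin{proof}
Inversion does not change $\OO$ and turns $A\Lambda-\Lambda B$ into $B\Lambda^{-1}-\Lambda^{-1}A$, so it
preserves both properties. The free series obviously have them. Since
$(A\varphi\partial^{-1}\psi)_-=A(\varphi)\partial^{-1}\psi$ and
$(\varphi\partial^{-1}\psi B)_-=\varphi\partial^{-1}B^*(\psi)$, for (\ref{one}) and (\ref{two}) with
exponent $+1$ the series $A\Lambda-\Lambda B$ is produced by
\begin{equation}\label{var}
\delta P=(A\Lambda-\Lambda B)_+,\quad \delta\varphi_a=A(\varphi_a),\quad
\delta\psi_a=-B^*(\psi_a),\quad \delta h_a=A(h_a).
\end{equation}

Conversely, let $\Lambda$ be complete or $\dagger$-complete, and not equivalent to the corresponding
free series. After an inversion we may suppose $\operatorname{Re}\alpha\geq0$.

\emph{Step 1: $\Lambda$ is a ratio of differential operators.} The $a_j$ satisfy a nontrivial relation
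$F=0$. In the symmetric case we write $\Lambda$ in the form (\ref{free}) and take a relation among the
$s_j$. If $F$ has the least possible degree, its linearization $dF$ does not vanish at $\Lambda$. Let
$\chi$ be a new field and let $\equiv$ denote equality modulo total derivatives. Integration by parts
gives a series $Y$, linear in $\chi$ and its derivatives, such that
\[
\chi\,dF(\Xi)\equiv\res(Y\Xi)
\]
for all $\Xi$ (all symmetric $\Xi$ in the symmetric case). Since $dF\neq0$, we have $\ord Y\geq-\alpha$.

For a series $X$ in the powers $\partial^{j-\alpha}$, $j\in\mathbb Z$, consider the Adler map \cite{Ad}
\begin{equation}\label{adler}
J_\Lambda(X)=(\Lambda X)_+\Lambda-\Lambda(X\Lambda)_+=\Lambda(X\Lambda)_--(\Lambda X)_-\Lambda .
\end{equation}
It comes from an admissible pair, and $\res(YJ_\Lambda(X))\equiv-\res(XJ_\Lambda(Y))$. If $\Lambda$ is
complete, the left side is $\equiv0$ for every $X$. Hence $J_\Lambda(Y)=0$.

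In the symmetric case put $X^\dagger=-(-1)^\alpha X^*$. From the definitions,
\begin{equation}\label{inv}
\res(X^\dagger\Xi^\dagger)\equiv\res(X\Xi),\qquad J_{\Lambda^\dagger}(X^\dagger)=J_\Lambda(X)^\dagger .
\end{equation}
So we may take $Y^\dagger=Y$. Then $J_\Lambda(Y)$ is symmetric, and it suffices to pair it with those $X$
for which $X^\dagger=X$. For them $X\Lambda=-(\Lambda X)^*$, so $J_\Lambda(X)$ is tangent. Again
$J_\Lambda(Y)=0$.

Thus $A\Lambda=\Lambda B$, where $A=(\Lambda Y)_+$ and $B=(Y\Lambda)_+\neq0$ are linear in $\chi$. Using
$\chi'=\partial\chi-\chi\partial$, write $B=\sum_{l=0}^qB_l\,\chi\,\partial^l$ with differential operators
$B_l$ independent of $\chi$ and $B_q\neq0$. Let $M_l(p)$ be the symbol of $\Lambda B_l$. The coefficient
of $\chi^{(s)}$ in the symbol of $\Lambda B$ is $\frac1{s!}\sum_lp^l\,\partial_p^sM_l$, while $A\Lambda$
contains only finitely many derivatives of $\chi$. Therefore
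\[
\sum_{l=0}^qp^l\,\partial_p^sM_l=0\qquad\text{for all large }s .
\]
Differentiating in $p$ and subtracting the identity for $s+1$ replaces $p^l$ by $lp^{l-1}$. After $q$
repetitions we get $\partial_p^sM_q=0$. So $\Lambda B_q$ is a nonzero differential operator, and
$\alpha=m$ is a nonnegative integer.

\emph{Step 2: the form of $\Lambda$.} Pass to a differentially closed field $\Omega\supset\OO$. Take a basis
$\psi_a$ of $\ker B_q^*$. Its Wronskian is nonzero, so there are $\varphi_a$ for which
$\Lambda_--\sum\varphi_a\partial^{-1}\psi_a$ has order less than $-\ord B_q$. The product of this series
with $B_q$ is a differential operator of negative order, so the series vanishes.

Shortening the sum to the least number $r$ of terms, we make the $\varphi_a$, and also the $\psi_a$,
linearly independent over the constants. By the Wronskian argument $\Lambda_-$ determines the tensor
$\sum\varphi_a\otimes\psi_a$. If $\Lambda$ is symmetric, this tensor is symmetric for odd $m$ and skew for
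even $m$, so it equals $\sum\varepsilon^{ab}h_a\otimes h_b$ in a suitable basis. Hence $\Lambda$ is obtained
from (\ref{one}) or (\ref{two}) by giving its fields values $\zeta_1,\dots,\zeta_d\in\Omega$.

\emph{Step 3: every variation of $\zeta$ is tangent.} Let $\eta_1,\dots,\eta_d$ be new fields and let $\Xi$
be the variation of $\Lambda$ under $\zeta\to\zeta+\epsilon\eta$. We work in a differentially closed field
containing $\Omega$ and $\eta$. A differential operator can take prescribed values on finitely many
linearly independent elements. Choose $A_0,B_0$ with $A_0(\varphi_a)=\delta\varphi_a$ and
$B_0^*(\psi_a)=-\delta\psi_a$. Then $T=\Xi-A_0\Lambda+\Lambda B_0$ is differential.

Let $Q,\tilde Q$ be the monic operators of order $r$ annihilating the $\varphi_a$ and the $\psi_a$
respectively. Then $S=Q\Lambda$ and $\tilde S=\Lambda\tilde Q^*$ are nonzero differential operators. Choose
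a differential operator $\tilde C$ with $\tilde S\tilde C(y)=-T(y)$ on a basis of $\ker S$. Then
$T+\tilde S\tilde C$ annihilates $\ker S$, so it equals $CS$ with differential $C$. This gives
\[
\Xi=A\Lambda-\Lambda B,\qquad A=A_0+CQ,\quad B=B_0+\tilde Q^*\tilde C .
\]
In the symmetric case $\Xi=\frac12(\Xi+\Xi^\dagger)$, and by (\ref{dag}) we may replace $A$ by
$\frac12(A-B^*)$ and $B$ by minus its adjoint. In both cases $\Xi=\delta\Lambda$ is tangent.

\emph{Step 4: the $\zeta_l$ are independent.} Choose among the $a_j$ a differential transcendence basis
$b_1,\dots,b_e$ of the field they generate over $\CC$. Linearizing, for each $a_j$, an equation of least
degree over $\CC\langle b\rangle$, we see that $\delta a_j$ is differentially algebraic over
$\Omega\langle\delta b\rangle$. On the other hand $\delta P=\Xi_+$, and
$(Q\Xi)_-=\sum Q(\delta\varphi_a)\partial^{-1}\psi_a$ determines $Q(\delta\varphi_a)$. Likewise
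$(\Xi\tilde Q^*)_-$ determines $\tilde Q(\delta\psi_a)$. So the $d$ independent fields $\eta_l$ are
differentially algebraic over $\Omega\langle\delta b\rangle$, and $e\geq d$. Since all $a_j$ lie in
$\CC\langle\zeta\rangle$, the $\zeta_l$ satisfy no differential relation over $\CC$. Hence $\Lambda$ is
equivalent to (\ref{one}) or (\ref{two}).
\end{proof}

This already gives (c)$\Rightarrow$(b). The series $Y_i=(L_i\cdots L_{i-1})^{n/N}$ satisfy
$Y_iL_i=L_iY_{i+1}$, so the pair in (\ref{flow}) is admissible. For two symmetric factors
$(L_1L_2)^\dagger=L_2L_1$, so for odd $n$ we have $Y_2=-Y_1^*$ and $A_{2,n}=-A_{1,n}^*$. The implication
(b)$\Rightarrow$(a) is trivial, and it remains to prove (a)$\Rightarrow$(c).

Let $R$ be a differential algebra of parameters. If $A,B$ have coefficients in $\OO\otimes R$ and
$A\Lambda-\Lambda B$ is tangent, we obtain an $R$-linear derivation $\delta$ of $\OO\otimes R$, which we
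call a \emph{tangent field}. Since the factors are independent, an admitted flow is a tangent field for
$L_i$, with the functions of the other fields as parameters. A variation of a tangent field with respect
to its parameters is tangent. So is the commutator of tangent fields $\delta,\tilde\delta$, which
corresponds to the operator
\begin{equation}\label{comm}
\delta\tilde A-\tilde\delta A+[\tilde A,A]
\end{equation}
and to the same expression in $B,\tilde B$. The condition $B=-A^*$ is preserved. We say that the order
$m$ is \emph{attained} if there is a tangent field with $A=f\partial^m+\dots$, where $f$ is a nonconstant
function of parameter fields only.

\begin{lemma}\label{gen}
If the orders $0,1,2$ are attained, then $\Lambda$ is complete. If $\Lambda$ is symmetric and the orders
$1,3$ are attained with $B=-A^*$, then $\Lambda$ is $\dagger$-complete.
\end{lemma}

\begin{proof}
Let $A=f\partial^m+\dots$ and $\tilde A=\tilde f\partial^{\tilde m}+\dots$ with $f,\tilde f\in R$ and
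$m,\tilde m\geq1$. Then (\ref{comm}) begins with
$(\tilde m\tilde ff'-mf\tilde f')\partial^{m+\tilde m-1}$. Taking independent copies of the parameters, we
attain all orders in the first case and all odd orders in the second.

Varying a parameter field in a direction $\chi$ replaces $f$ by a nonzero linear differential expression
in $\chi$, which takes any prescribed value in a suitable extension. So in each attained order there is a
tangent $A\Lambda-\Lambda B$ with any prescribed leading coefficient of $A$. Subtracting it from a given
admissible pair lowers the order of the pair, and induction ends the proof. In the second case a nonzero
admissible pair has odd order, because $A$ and $-A^*$ have the same leading term.
\end{proof}

We call $\Lambda$ \emph{gauge invariant} if the order $0$ is attained. By the last argument,
$[g,\Lambda]$ is then tangent for an arbitrary $g$.

\begin{lemma}\label{gauge}
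Suppose that $t_3$ is admitted. If $L_i$ is gauge invariant, then $a_{i,1}$ is not constant. If $t_1$ and
$t_5$ are also admitted and some $a_{j,1}$ is not constant, then all factors are complete.
\end{lemma}

\begin{proof}
Let $L_i$ be gauge invariant, and put $M=L_{i+1}\cdots L_{i-1}$ and $\beta=N-\alpha_i$. The tangent field
$[g,L_i]$ is locally nilpotent, and its exponential is the automorphism $L_i\to e^gL_ie^{-g}$ of
$\OO\otimes R$. Conjugating an admitted flow $t_n$ by it, we get a tangent field with
\begin{equation}\label{psi}
A=\Big(\big(L_i\,e^{-g}Me^{g}\big)^{n/N}\Big)_+ .
\end{equation}
This is a differential polynomial in $\psi=g'$, and each of its homogeneous parts in $\psi$ gives a tangent
field. Counting weights, the part of degree $l$ has order at most $n-l$. Its coefficient at
$\partial^{n-l}$ is read from the commutative expression $(p^{\alpha_i}(p+\psi)^\beta)^{n/N}$ and equals
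$\binom{n\beta/N}{l}\psi^l$.

Let $\beta\neq0$. Then $(n,l)=(3,1)$ attains the order $2$, and $(3,2)$ attains the order $1$ unless
$\beta=N/3$. In the exceptional case $(5,4)$ attains it. So $L_i$ is complete by Lemma \ref{gen}, and $t_5$
is needed only for $\beta=N/3$.

Now $[g,L_i]=-\alpha_ig'\partial^{\alpha_i-1}+\dots$, so $a_{i,1}$ is not constant if $\alpha_i\neq0$. If
$\alpha_i=0$, then $\beta=N$ and $L_i$ is complete. By Lemma \ref{comp} it is of type I, and again
$a_{i,1}$ is not constant. This proves the first claim.

The flow $t_1$ reads $L_{i,t_1}=L_i'+\frac1N[a,L_i]$ with $a=\sum_ja_{j,1}$. If $a_{j,1}$ is not constant,
then varying the fields of $L_j$ shows that all other factors are gauge invariant. Their first coefficients
are therefore not constant, so $L_j$ is gauge invariant too. It remains to treat a factor with $\beta=0$.
Then $M=1+m_1\partial^{-1}+\dots$ with nonconstant $m_1$. For $n=3$ the part of (\ref{psi}) linear in $\psi$
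begins with $-\frac3Nm_1\psi\,\partial$, and the variation of $A_{i,3}$ in the fields of $M$ begins with
$\frac3N\delta m_1\,\partial^2$. So Lemma \ref{gen} applies again.
\end{proof}

\begin{lemma}\label{sym}
If $t_3$ is admitted and all $c_i=a_{i,1}$ are constant, then $k=2$ and, after a common shift, both
factors are $\dagger$-complete.
\end{lemma}

\begin{proof}
Since $N\neq0$, a common shift makes $\sum c_i=0$. By Lemma \ref{gauge} no factor is gauge invariant. Put
\[
u_i=a_{i,2},\qquad z_i=a_{i,3}-\tfrac12(\alpha_i-2)u_i' .
\]
For any $\partial^N+U\partial^{N-2}+W\partial^{N-3}+\dots$ the differential part of the power $3/N$ is
$\partial^3+\frac3N\big(U\partial+W-\frac{N-3}2U'\big)$. Multiplying out the factors we get, up to a constant
coefficient operator of order at most one,
\begin{equation}\label{A3}
A_{i,3}=\partial^3+\frac3N\sum_j\Big(u_j\partial+\tfrac12(1+b_j-e_j)u_j'+z_j-c_ju_j\Big).
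\end{equation}
Here $b_j$ and $e_j$ are the total orders standing to the left and to the right of $L_j$ in
$L_i\cdots L_{i-1}$.

\emph{Step 1: $u_i$ and $z_i$ are not both constant.} Otherwise the first nonconstant coefficient $a_{i,j}$
has $j\geq4$, and (\ref{A3}) does not involve the fields of $L_i$. The derivative of the constant
$a_{i,j-2}$ along (\ref{flow}) is then $3a_{i,j}'$ plus a function of the other fields. It must vanish, so
$a_{i,j}'$ is constant, which is impossible.

\emph{Step 2: a first order tangent field.} For a series $\Xi$ in the powers $\partial^{\alpha-j}$ put
\[
V_f(\Xi)=\Big(f\partial+\tfrac{1+\alpha}2f'\Big)\Xi-\Xi\Big(f\partial+\tfrac{1-\alpha}2f'\Big).
\]
Let $\gamma_i=N-\alpha_i-\alpha_{i+1}$. By (\ref{A3}), the part of $\partial L_i/\partial t_3$ depending on
the fields of $L_{i+1}$ is $\frac3N\big(V_u(L_i)+[y,L_i]\big)$, where
\[
u=u_{i+1},\qquad y=z_{i+1}-c_{i+1}u-\tfrac12\gamma_iu' .
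\]
For parameters $f,g$, expand the conditions for $V_f(L_i)+[g,L_i]$ to be tangent in a basis of $\OO$ over
$\CC$. They become a system with constant coefficients,
\begin{equation}\label{sys}
\rho_l(\partial)f+\sigma_l(\partial)g=0 .
\end{equation}
One of the equations, say $(\rho,\sigma)$, has $\sigma\neq0$, since $L_i$ is not gauge invariant. Every
variation of $(u,y)$ solves (\ref{sys}), so all $\rho_l(\partial)u+\sigma_l(\partial)y$ are constant. If $u$
were constant, so would be $y$, against Step 1. Hence $u$ is not constant. Eliminating $y$ gives
$\rho_l=-\theta\sigma_l$ for all $l$, with the rational function $\theta=-\rho/\sigma$.

Thus $(e^{\lambda x},\theta(\lambda)e^{\lambda x})$ solves (\ref{sys}) for generic $\lambda$. By (\ref{comm}),
two solutions give a third one, $(f_2f_1'-f_1f_2',\,f_2g_1'-f_1g_2')$. Therefore
\[
(\lambda_1-\lambda_2)\,\theta(\lambda_1+\lambda_2)=\lambda_1\theta(\lambda_1)-\lambda_2\theta(\lambda_2).
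\]
The right side has no pole along a line $\lambda_1+\lambda_2=\mathrm{const}$, so $\theta$ is a polynomial.
Comparing the terms of highest degree we find $\theta=\mu_i\lambda+\nu_i$. We conclude that
\begin{equation}\label{W}
V_f(L_i)+[\mu_if'+\nu_if,L_i]
\end{equation}
is tangent for arbitrary $f$. Also $\sigma(\partial)(y-\mu_iu'-\nu_iu)$ is constant, whence
\begin{equation}\label{rel}
z_{i+1}=\big(\mu_i+\tfrac12\gamma_i\big)u_{i+1}'+(\nu_i+c_{i+1})u_{i+1}+\mathrm{const}.
\end{equation}

\emph{Step 3: there are two factors.} Under (\ref{W}) we have
$\delta c_i=(c_i-\alpha_i\nu_i)f'-\alpha_i\mu_if''$, so
\[
c_i=\alpha_i\nu_i,\qquad \alpha_i\mu_i=0 .
\]
Write $\alpha,\mu,\nu$ for the constants with index $i+1$. Replace $\partial$ by $\partial-\nu$ in $L_{i+1}$
and in its tangent field (\ref{W}). This removes the first coefficient of the factor and the term $\nu f$.
The new coefficients are $\tilde u=u_{i+1}+\mathrm{const}$ and
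$\tilde z=z_{i+1}-(\alpha-2)\nu\tilde u+\mathrm{const}$. The relation (\ref{rel}) becomes
\[
\tilde z=\kappa\tilde u'+\kappa_1\tilde u+\kappa_0,\qquad
\kappa=\mu_i+\tfrac12\gamma_i,\quad \kappa_1=\nu_i+2\nu_{i+1},
\]
with constant $\kappa_0$. The Leibniz rule and $\alpha\mu=0$ give
\[
\delta\tilde u=f\tilde u'+2f'\tilde u+\tfrac{\alpha^3-\alpha}{12}f''',\qquad
\delta\tilde z=f\tilde z'+3f'\tilde z+2\mu f''\tilde u .
\]
For $\mu=0$ these are the familiar transformation laws of \cite{DIZ}. The relation must be preserved for
all $f$. The coefficient of $f''$ gives $\kappa=\mu$, and that of $f'$ gives
$\kappa_1\tilde u+3\kappa_0=0$. Hence
\[
\mu_{i+1}=\mu_i+\tfrac12\gamma_i,\qquad \nu_i+2\nu_{i+1}=0,\qquad \kappa_0=0 .
\]
Summing the first equation around the cycle, we obtain $0=\sum\gamma_i=(k-2)N$. So $k=2$. Now $\mu_1=\mu_2$,
and both vanish because some $\alpha_i\neq0$. The second equation gives $\nu_1=\nu_2=0$. Consequently
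$c_i=z_i=0$, and $V_f(L_i)$ is tangent.

\emph{Step 4: both factors are symmetric.} The formula (\ref{A3}) now holds without added constants and
shows that $A_{2,3}=-A_{1,3}^*$. Let $D=L_i-L_i^\dagger$. By (\ref{dag}), every tangent field with $B=-A^*$
acts on $D$ by $\delta D=AD+DA^*$. Suppose that $D=d\,\partial^{\alpha_i-m}+\dots$ with $d\neq0$, where
$m\geq1$. Then $\delta D$ has order at most $\alpha_i-m$. For the third flow, $AD+DA^*$ contains the term
$3d'\partial^{\alpha_i-m+2}$, so $d$ is constant. But $V_f$ gives $\delta d=fd'+mf'd$, and so $d=0$. This
contradiction proves $D=0$.

Finally, $V_f$ attains the order $1$. Its commutator with the third flow begins with $3f'\partial^3$ and
attains the order $3$. Both have $B=-A^*$, so Lemma \ref{gen} applies.
\end{proof}

Lemmas \ref{comp}, \ref{gauge} and \ref{sym} give (a)$\Rightarrow$(c) and the last assertion. The theorem
is proved.

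Let us return to the equation (\ref{lax}) for the product itself. Suppose that the factors are differential
operators and that (\ref{lax}) is induced by an evolution of the fields. Suppose also that all expressions
are polynomial and homogeneous, with positive weights of the fields and weight one for $\partial$. Write
$L=EM$ with $E=L_1\cdots L_{i-1}$. Then
\[
B=E^{-1}(A_{1,n}E-E_t)=(MA_{1,n}+M_t)M^{-1}
\]
has $B_+=A_{i,n}$, and both $EB_-$ and $B_-M$ are differential. If $B_-\neq0$, let $C$ be its part of lowest
degree in the fields. Since $C\partial^{\ord M}$ is differential, $C$ is a finite sum. Since
$\partial^{\ord E}C$ is differential, the coefficient of the lowest power of $\partial$ in $C$ is
annihilated by $\partial^{\ord E}$. It is therefore constant, although its weight is positive. Hence
$B_-=0$, which gives (\ref{flow}).

In particular, a product of $k\geq2$ operators $\partial^3+u_i\partial+\lambda_iu_{i,x}$ has a third flow
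if and only if $k=2$ and $\lambda_1=\lambda_2=\frac12$. This proves the statement of \cite{Po} for different
$\lambda_i$ as well, and shows that more components cannot be gained by adding such factors.

All the hierarchies of the theorem are Hamiltonian. The gradient of
\begin{equation}
H_n=\frac Nn\int dx\,\res L^{n/N}
\end{equation}
with respect to $L_i$ is $L_i^{-1}Y_i$, and so
\begin{equation}\label{ham}
\frac{\partial L_i}{\partial t_n}=J_{L_i}\Big(\frac{\delta H_n}{\delta L_i}\Big),\qquad
\{F,G\}=\sum_i\int dx\,\res\Big(\frac{\delta G}{\delta L_i}\,J_{L_i}\Big(\frac{\delta F}{\delta L_i}\Big)\Big).
\end{equation}
On free monic series of any fixed complex order this local bracket satisfies the Jacobi identity \cite{KZ}.
By (\ref{inv}) it is preserved by $\dagger$. The $\dagger$-invariant functionals therefore form a Lie
subalgebra, which induces a Poisson bracket on symmetric series. It is given by (\ref{ham}) with
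$\dagger$-invariant gradients, and for odd $n$ the gradient of $H_n$ is invariant. By Lemma \ref{comp} all
Hamiltonian vector fields are tangent to the factors, so the bracket descends to the algebra generated by
their coefficients.

The $H_n$ are conserved by (\ref{lax}), hence they are in involution. The flows commute, also on the fields
in (\ref{var}), by the usual zero curvature equations for the operators $A_{i,n}$, which follow from the
Lax equations \cite{Di}.

Let us finally take both factors of order three. By the theorem, every such product with finitely many
fields and $a_{1,1}=a_{2,1}=0$ which admits $t_3$ is equivalent, for some $r,s\geq0$, to the product of
\begin{equation}
L_1=\partial^3+v\partial+\tfrac12v_x+\sum_{a=1}^rh_a\partial^{-1}h_a,\qquad
L_2=\partial^3+w\partial+\tfrac12w_x+\sum_{b=1}^sg_b\partial^{-1}g_b .
\end{equation}
Put $u=v+w$, $\eta=h\cdot h$ and $\gamma=g\cdot g$, where the dot is the scalar product. Then
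\begin{align*}
L={}&\partial^6+u\partial^4+\tfrac12(v_x+7w_x)\partial^3+\big(\tfrac92w_{xx}+vw+\gamma+\eta\big)\partial^2\\
&+\tfrac12\big(5w_{xxx}+3vw_x+v_xw+5\gamma_x-\eta_x\big)\partial+\dots,
\end{align*}
and its fractional powers give
\begin{align}
A_{1,3}={}&\partial^3+\tfrac12u\partial+w_x-\tfrac12v_x,\\
9A_{1,5}={}&9\partial^5+\tfrac{15}2u\partial^3+\tfrac{45}2w_x\partial^2
+\Big(20w_{xx}-\tfrac52v_{xx}+\tfrac{15}2(vw+\gamma+\eta)-\tfrac58u^2\Big)\partial\nonumber\\
&+\tfrac52u_{xxx}+\tfrac54uu_x+\tfrac{15}4(v-w)w_x+15\gamma_x-\tfrac{15}2\eta_x .
\end{align}
The operators $A_{2,n}$, and the equations for $w$ and $g$, are obtained by the exchange
$(v,h)\leftrightarrow(w,g)$. The equation for $v$ is the coefficient of $\partial$ in (\ref{flow}). The third
flow is
\begin{equation}
v_{t_3}=w_{xxx}-v_{xxx}+vw_x+\tfrac12v_xw-\tfrac32vv_x+3\eta_x,\qquad h_{t_3}=A_{1,3}(h),
\end{equation}
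and the fifth flow, with $\partial_t=9\partial_{t_5}$, is
\begin{align}\label{kk}
v_t={}&9v_{5x}-5u_{5x}+15vv_{xxx}+\tfrac{45}2v_xv_{xx}-\tfrac52(u+2v)u_{xxx}-\tfrac52(3u_x+v_x)u_{xx}\nonumber\\
&+\tfrac{15}2v^2v_x-\tfrac58u^2v_x-\tfrac52uvu_x+15\gamma_{xxx}+30\,h\cdot h_{xxx}\nonumber\\
&+15v\gamma_x+\tfrac{15}2v_x\gamma+\tfrac{15}2(3u-4v)\eta_x+\tfrac{15}2(4u_x-5v_x)\eta,\\
h_t={}&9A_{1,5}(h).\nonumber
\end{align}

This is a Kaup - Kupershmidt equation with $2+r+s$ components. It has a commuting flow of every odd order,
and the bracket (\ref{ham}) is local in $v$, $w$ and the scalar products $h^{(i)}\cdot h^{(j)}$,
$g^{(i)}\cdot g^{(j)}$. Its integrals $H_n$ with odd $n$ have different weights, and none of them is trivial:
for constant $v$ and $w=h=g=0$ the residue of $L^{n/6}$ equals $\binom{n/6}{(n+1)/2}v^{(n+1)/2}\neq0$.

For $r=s=1$ and $r=s=0$ the system (\ref{kk}) gives the four and the two component equations of \cite{Po},
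apart from misprints there. For $r=s=0$ and $w=v$ it becomes the Kaup - Kupershmidt equation
\[
v_t=-v_{5x}-5vv_{xxx}-\tfrac{25}2v_xv_{xx}-5v^2v_x .
\]

\begin{thebibliography}{99}

\bibitem{Di} L. A. Dickey, {\it Soliton Equations and Hamiltonian Systems}, 2nd ed., World Scientific 2003.

\bibitem{SS} V. V. Sokolov and A. B. Shabat, Funct. Anal. Appl. {\bf 14} (1980) 148.

\bibitem{KW} B. A. Kupershmidt and G. Wilson, Invent. Math. {\bf 62} (1981) 403.

\bibitem{Kr} I. M. Krichever, Funct. Anal. Appl. {\bf 29} (1995) 75.

\bibitem{MR} J. Mas and E. Ramos, arXiv:q-alg/9501009.

\bibitem{HS} R. Hirota and J. Satsuma, Phys. Lett. {\bf 85A} (1981) 407.

\bibitem{DF} R. Dodd and A. Fordy, Phys. Lett. {\bf 89A} (1982) 168.

\bibitem{Po} Z. Popowicz, {\it Two Component Kaup - Kupershmidt Equation}, arXiv:nlin/0408032.

\bibitem{DS} V. G. Drinfeld and V. V. Sokolov, J. Sov. Math. {\bf 30} (1985) 1975.

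\bibitem{GKS} M. G\"urses, A. Karasu and V. V. Sokolov, J. Math. Phys. {\bf 40} (1999) 6473.

\bibitem{OS} W. Oevel and W. Strampp, Commun. Math. Phys. {\bf 157} (1993) 51.

\bibitem{Lo} I. Loris, Inverse Problems {\bf 15} (1999) 1099.

\bibitem{LTW} S. Li, K. Tian and Z. Wu, arXiv:2510.09054.

\bibitem{DKV1} A. De Sole, V. G. Kac and D. Valeri, Commun. Math. Phys. {\bf 360} (2018) 851.

\bibitem{DKV2} A. De Sole, V. G. Kac and D. Valeri, Jpn. J. Math. {\bf 17} (2022) 63.

\bibitem{MNW} A. V. Mikhailov, V. Novikov and J. P. Wang, arXiv:2606.25802.

\bibitem{KZ} B. Khesin and I. Zakharevich, Commun. Math. Phys. {\bf 171} (1995) 475.

\bibitem{Ad} M. Adler, Invent. Math. {\bf 50} (1979) 219.

\bibitem{DIZ} P. Di Francesco, C. Itzykson and J.-B. Zuber, Commun. Math. Phys. {\bf 140} (1991) 543.

\end{thebibliography}
\end{document}
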